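# Concave lattice representations of tensor norms, and two conjectures of Casazza and Nielsen

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Pisier, reproved by Casazza and Nielsen, says that every left tensorial norm on $\ell_\infty\otimes X$ is induced by an embedding of $X$ into a Banach lattice. We determine, with exact constants, which norms are induced by embeddings into a $p$-convex and $q$-concave lattice. Pisier's theorem is the case $(p,q)=(1,\infty)$. We then show that convexity and concavity of the embedded subspace cannot replace our criterion. In particular, we construct a superreflexive space of cotype 2, with Gordon–Lewis constant arbitrarily close to 1, that embeds into no Banach lattice of finite cotype. This disproves both conjectures in the paper of Casazza and Nielsen.

## 1. Introduction

All spaces are real. A subspace $X$ of a Banach lattice $L$ is *$p$-convex in $L$*, respectively *$q$-concave in $L$*, with constant $K$ if

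$$\Big\|\Big(\sum|x_i|^p\Big)^{1/p}\Big\|\le K\Big(\sum\|x_i\|^p\Big)^{1/p},\quad\text{respectively}\quad \Big(\sum\|x_i\|^q\Big)^{1/q}\le K\Big\|\Big(\sum|x_i|^q\Big)^{1/q}\Big\|,$$

for all finite families in $X$. For $X=L$ these are the usual notions. A *$(p,q)$-lattice* is a Banach lattice that is $p$-convex and $q$-concave, both with constant 1. Every Banach lattice is a $(1,\infty)$-lattice.

### Known results

A crossnorm $\alpha$ on $\ell_\infty\otimes X$ is *left tensorial* if $\|T\otimes I_X\|\le\|T\|$ for every operator $T$ on $\ell_\infty$. The main theorem of Casazza and Nielsen [CN, Theorem 1.7], originally due to Pisier (see also [M]), gives for each such $\alpha$ a Banach lattice $L$ and an isometry $J:X\to L$ with

$$\Big\|\bigvee_j|Jx_j|\Big\|=\alpha\Big(\sum_j e_j\otimes x_j\Big).$$

It gives no information on the geometry of $L$.

Dales and Polyakov [DP, Theorem 4.56] restated this theorem for multi-norms. Dales, Laustsen, Oikhberg and Troitsky [DLOT] extended it to certain $p$-multi-norms, under a convexity assumption. Oikhberg [O] represented all $p$-multi-normed spaces as subspaces of quotients of lattices. The related factorization theory of convex and concave operators is developed in [R], [RT] and [GLTT]. To my knowledge, none of these works determines which $\alpha$ can be realized in a $q$-concave lattice.

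On concavity, [CN, Theorem 2.7] gives a relative result. A space $X$ is $p$-convex and $q$-concave *in* some lattice if and only if it has the property $S\mathrm{GL}(p,q)$, meaning that $\pi_q(T)\le K\pi_p(T^*)$ for all finite rank operators $T$ into $X$.

Recall that $X$ has the Gordon–Lewis property GL if $\gamma_1(T)\le K\pi_1(T)$ for all finite rank operators $T$ on $X$. The least such $K$ is $\mathrm{GL}(X)$. The weaker property $\mathrm{GL}_2$ requires this only for operators into $\ell_2$. Casazza and Nielsen conjectured that relative concavity can be upgraded to concavity of the whole lattice.

> **[CN, Conjecture 3.1].** If $X$ has $S\mathrm{GL}(1,q)$ with $1\le q<\infty$, then $X$ embeds into a $q$-concave Banach lattice.
>
> **[CN, Conjecture 3.2].** A $K$-convex space $X$ has $\mathrm{GL}_2$ if and only if both $X$ and $X^*$ embed into Banach lattices of finite cotype.

I know of no earlier resolution of either conjecture.

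### New results

Regard each $x\in X$ as a function on $X^*$. Let $\mathcal S$ be the set of functions $\varphi=\max_{j\le n}|x_j|$ with $x_j\in X$, and put

$$\alpha(\varphi)=\alpha\Big(\sum_{j\le n} e_j\otimes x_j\Big).$$

This is well defined by Lemma 1 below.

Fix $1\le p\le q\le\infty$ with $p<\infty$. Put $\rho=q/p$, and let $r$ be the conjugate exponent of $\rho$. For nonnegative functions on $X^*$, write

$$(\varphi_1,\dots,\varphi_n)\prec_{p,q}(\psi_1,\dots,\psi_l)$$

if there are $a_1,\dots,a_l\in\mathbb R^n_+$ with $\|a_k\|_r\le1$ such that

$$\sum_{i=1}^n t_i\varphi_i^p\le\sum_{k=1}^l\|a_kt\|_r\,\psi_k^p\quad\text{on }X^*,\text{ for all }t\in\mathbb R^n_+. \tag{1}$$

Here $a_kt$ is the coordinatewise product.

**Theorem A.** *Let $\alpha$ be a left tensorial norm on $\ell_\infty\otimes X$ and let $C\ge1$. The following are equivalent.*

*(a) There are a $(p,q)$-lattice $L$ and a linear map $J:X\to L$ such that, for all finite families in $X$,*

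$$\alpha\Big(\sum e_j\otimes x_j\Big)\le\Big\|\bigvee|Jx_j|\Big\|\le C\,\alpha\Big(\sum e_j\otimes x_j\Big).$$

*(b) Whenever $\varphi_i,\psi_k\in\mathcal S$ and $(\varphi_i)\prec_{p,q}(\psi_k)$,*

$$\sum_i\alpha(\varphi_i)^p\le C^p\sum_k\alpha(\psi_k)^p.$$

*Likewise, with no $\alpha$ prescribed, $X$ is $C$-isomorphic to a subspace of a $(p,q)$-lattice if and only if $(|x_i|)\prec_{p,q}(|y_k|)$ implies $\sum\|x_i\|^p\le C^p\sum\|y_k\|^p$.*

For $(p,q)=(1,\infty)$, condition (b) always holds with $C=1$ (see Section 2), so Theorem A contains [CN, Theorem 1.7]. For $p=q$, the relation reduces to $\sum\varphi_i^p\le\sum\psi_k^p$, and the last assertion is the Lindenstrauss–Pełczyński criterion for subspaces of $L_p$ [LP].

The case $n=1$ of (b) expresses relative convexity, and the case $l=1$ expresses relative concavity. The next theorem shows that for $p<q<\infty$ these two cases do not suffice. This remains true even if one gives up the tensor norm, the constants and both exponents.

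**Theorem B.** *Let $1\le p<q<\infty$ and $\eta>0$. There are a Banach lattice $L$, $p$-convex with constant 1, and a subspace $X\subset L$ that is an $\ell_q$-sum of finite-dimensional spaces, with the following properties.*

*(i) If each $f_i$ is a finite supremum of moduli of elements of $X$, then*

$$\Big(\sum\|f_i\|^q\Big)^{1/q}\le(1+\eta)\Big\|\Big(\sum f_i^q\Big)^{1/q}\Big\|.$$

*In particular, $X$ is $q$-concave in $L$. It is also $p_1$-convex in $L$ for every $1\le p_1<q$.*

*(ii) $X$ is superreflexive and $K$-convex.*

*(iii) $X$ is not isomorphic to a subspace of any Banach lattice of finite cotype.*

*(iv) If $q=2$, then $X$ has cotype 2, has type $p_1$ for every $p_1<2$, and satisfies $\mathrm{GL}(X)\le1+\eta$.*

**Corollary.** *Conjecture 3.1 of [CN] is false for every $1<q<\infty$, and Conjecture 3.2 of [CN] is false.*

Indeed, (i) and [CN, Theorem 2.7] give $S\mathrm{GL}(1,q)$, so (iii) refutes the first conjecture. Parts (ii)–(iv) refute the second.

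The restriction $p<q$ is necessary. A space that is $p$-convex and $p$-concave in a lattice satisfies the Lindenstrauss–Pełczyński criterion, and so embeds into an $L_p$-space. Thus Conjecture 3.1 holds exactly for $q=1$.

If superreflexivity is not required, the counterexample can be very close to having an unconditional basis.

**Theorem C.** *There is a reflexive space $Z$ of cotype 2, with $\mathrm{GL}(Z)\le\sqrt2$ and with a 1-unconditional decomposition into two-dimensional subspaces, that embeds into no Banach lattice of finite cotype.*

Some of the techniques have known sources. Building lattices from homogeneous functions follows [CN], and is also the basis of the theory of free Banach lattices. Formula (4) below is modelled on the Figiel–Johnson renorming [LT, 1.d.8]. Two-dimensional unconditional decompositions were used in [JLS] to separate GL from local unconditional structure.

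## 2. Preliminaries

We use the following standard facts from [LT, Sections 1.d and 1.f].

* **Krivine's calculus.** Continuous positively homogeneous functions can be applied to finite families in a Banach lattice. Identities and inequalities between such expressions that hold for scalars hold in the lattice. Lattice homomorphisms commute with this calculus.
* **Exponents and cotype.** Convexity passes to smaller exponents and concavity to larger ones, with no increase of the constant. A lattice of finite cotype is $Q$-concave for some $2\le Q<\infty$.
* **The Khintchine–Maurey inequalities.** If $M$ is a $Q$-concave lattice with $Q<\infty$, there is $\beta<\infty$ such that
$$2^{-1/2}\Big\|\Big(\sum|f_i|^2\Big)^{1/2}\Big\|\le\mathbb E\Big\|\sum\pm f_i\Big\|\le\beta\Big\|\Big(\sum|f_i|^2\Big)^{1/2}\Big\|. \tag{2}$$
The left inequality holds in every Banach lattice.

For a finite-dimensional $E\subset X$, let $H_E$ be the space of functions $x^*\mapsto f(x^*|_E)$, where $f$ is continuous and positively homogeneous on $E^*$. Restriction to the unit sphere $K_E$ of $E^*$ identifies $H_E$ with $C(K_E)$. Put $H=\bigcup_EH_E$.

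By Krivine's calculus, every linear map $J$ from $X$ to a Banach lattice extends to a lattice homomorphism $\hat J$ on $H$. By compactness of $K_E$,

$$\text{every }f\in H\text{ satisfies }|f|^p\le\sum_j|x_j|^p\text{ for some finite family }x_j\in X. \tag{3}$$

**Lemma 1.** *The function $\alpha$ is well defined, monotone, positively homogeneous and subadditive on $\mathcal S$, and $\alpha(|x|)=\|x\|$.*

*Proof.* Suppose $\max_i|x_i|\le\max_j|y_j|$ on $X^*$. By separation, $x_i=\sum_jc_{ij}y_j$ with $\sum_j|c_{ij}|\le1$. The matrix $(c_{ij})$ defines a contraction $T$ on $\ell_\infty$ with $(T\otimes I)\sum e_j\otimes y_j=\sum e_i\otimes x_i$. This proves monotonicity and independence of the representation.

Next,
$$\max_i|x_i|+\max_j|y_j|=\max_{i,j,\pm}|x_i\pm y_j|.$$
The tensor associated with the right side is the sum of a tensor representing $\max|x_i|$ and a tensor representing $\max|y_j|$. This gives subadditivity. The remaining assertions hold because $\alpha$ is a crossnorm. ∎

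If $(p,q)=(1,\infty)$, then $r=1$. Taking $t$ to be a unit coordinate vector in (1) gives $\varphi_i\le\sum_ka_{ki}\psi_k$, where $\sum_ia_{ki}\le1$. By Lemma 1, condition (b) then holds with $C=1$, as claimed in the introduction.

## 3. Proof of Theorem A

The proof uses only these facts: $\mathcal S\subset H_+$ contains every $|x|$, it is closed under multiplication by nonnegative scalars, and $\alpha:\mathcal S\to[0,\infty)$ is positively homogeneous. Condition (a) reads
$$\alpha(\varphi)\le\|\hat J\varphi\|\le C\alpha(\varphi)\qquad(\varphi\in\mathcal S).$$
The last assertion of the theorem therefore follows from the same proof, applied to the set $\{|x|:x\in X\}$ with $\alpha(|x|)=\|x\|$.

### (a) implies (b)

Assume (1), and choose $E$ so that all $\varphi_i$ and $\psi_k$ lie in $H_E=C(K_E)$. For $F\in C(K_E)$ put $R(F)=\|\hat J(|F|^{1/p})\|^p$. The $p$-convexity of $L$ makes $R$ a lattice seminorm. The $q$-concavity of $L$ gives

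$$\big\|(R(F_i))_i\big\|_\rho\le R\big(\|(F_i)_i\|_\rho\big).$$

Let $B$ be the unit ball of $\ell_\rho^n$. For $\xi\in K_E$, the compact convex set $\sum_k\psi_k(\xi)^pa_kB$ has support function $t\mapsto\sum_k\|a_kt\|_r\psi_k(\xi)^p$. By (1), this set contains $(\varphi_i(\xi)^p)_i$.

Let $\delta>0$. Points of $B$ that represent this vector at $\xi$ represent it within $\delta$ on a neighbourhood of $\xi$. A partition of unity therefore gives continuous maps $b_k:K_E\to B$ with

$$\Big|\varphi_i^p-\sum_ka_{ki}b_{ki}\psi_k^p\Big|\le\delta\quad\text{on }K_E,\text{ for each }i.$$

By Hölder's inequality and the properties of $R$,

$$\sum_iR(\varphi_i^p)\le\sum_k\sum_ia_{ki}R(b_{ki}\psi_k^p)+n\delta R(1)\le\sum_kR(\psi_k^p)+n\delta R(1).$$

Now let $\delta\to0$, and use $\alpha(\varphi_i)^p\le R(\varphi_i^p)$ and $R(\psi_k^p)\le C^p\alpha(\psi_k)^p$.

### (b) implies (a)

**Step 1: a simultaneous choice of positive functionals.** Let $H^{(p)}$ be defined like $H$, but with functions homogeneous of degree $p$. Put $I=\mathcal S\setminus\{0\}$. Let $V$ be the vector lattice of finitely supported families $F=(F_\varphi)_{\varphi\in I}$ in $H^{(p)}$. Define

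$$P(F)=\inf\ C^p\sum_k\alpha(\psi_k)^p.$$

The infimum is over finite families of functions $\psi_k\in\mathcal S$ and finitely supported $a_k\in\mathbb R_+^I$ with $\|a_k\|_r\le1$ such that

$$\sum_\varphi t_\varphi|F_\varphi|\le\sum_k\|a_kt\|_r\psi_k^p\quad\text{for all }t\in\mathbb R_+^I.$$

By (3), with unit coordinate vectors as the $a_k$, the value $P(F)$ is finite. Concatenating and rescaling families shows that $P$ is a seminorm. It is clearly monotone in $|F|$.

On the subspace of families $(c_\varphi\varphi^p)_\varphi$, define

$$\Lambda\big((c_\varphi\varphi^p)_\varphi\big)=\sum_\varphi c_\varphi\alpha(\varphi)^p.$$

Condition (b), applied to the functions $|c_\varphi|^{1/p}\varphi$, gives $\Lambda\le P$ on this subspace. Extend $\Lambda$ to $V$ by the Hahn–Banach theorem, keeping $\Lambda\le P$.

The coordinate functionals $\Lambda_\varphi$ on $H^{(p)}$ are order bounded. Let $\nu_\varphi$ be the modulus of $\Lambda_\varphi$. This is the positive linear functional with $\nu_\varphi(U)=\sup\{\Lambda_\varphi(U'):|U'|\le U\}$ for $U\ge0$. Since $P$ is monotone,

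$$\nu_\varphi(\varphi^p)\ge\alpha(\varphi)^p,\qquad \sum_\varphi\nu_\varphi(F_\varphi)\le P(F)\quad(F\in V_+).$$

**Step 2: the lattice norm.** Call a finitely supported family $(f_\varphi)_{\varphi\in I}$ in $H_+$ *admissible for* $f\in H$ if $\|(f_\varphi)_\varphi\|_q\le|f|$ pointwise. Define $\mathcal N(f)\in[0,\infty]$ by

$$\mathcal N(f)^p=\sup\Big\{\big\|(\nu_\varphi(f_\varphi^p))_\varphi\big\|_\rho:\ (f_\varphi)\text{ admissible for }f\Big\}. \tag{4}$$

This function is absolutely homogeneous and monotone in $|f|$. We claim that

$$\alpha(\psi)\le\mathcal N(\psi)\le C\alpha(\psi)\qquad(\psi\in\mathcal S). \tag{5}$$

For the lower bound, with $\psi\neq0$, use the family whose only nonzero entry is $f_\psi=\psi$.

For the upper bound, let $(f_\varphi)$ be admissible for $\psi$, and let $a\ge0$ be finitely supported with $\|a\|_r\le1$. Hölder's inequality gives $\sum t_\varphi a_\varphi f_\varphi^p\le\|at\|_r\psi^p$ for all $t\ge0$. Hence

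$$\sum_\varphi a_\varphi\nu_\varphi(f_\varphi^p)\le P\big((a_\varphi f_\varphi^p)_\varphi\big)\le C^p\alpha(\psi)^p.$$

Taking the supremum over $a$ and over admissible families proves (5).

**Step 3: convexity.** Let $g,h\in H$, put $u=(|g|^p+|h|^p)^{1/p}$, and let $(f_\varphi)$ be admissible for $u$. Put
$$g_\varphi=f_\varphi|g|/u,\qquad h_\varphi=f_\varphi|h|/u,$$
with value $0$ where $u=0$. These functions are bounded by $u$, so they are continuous and belong to $H$. They form admissible families for $g$ and $h$, and $f_\varphi^p=g_\varphi^p+h_\varphi^p$. The triangle inequality in $\ell_\rho$ gives

$$\mathcal N\big((|g|^p+|h|^p)^{1/p}\big)^p\le\mathcal N(g)^p+\mathcal N(h)^p. \tag{6}$$

By (3), (5) and (6), $\mathcal N$ is finite. Since $|\lambda g+(1-\lambda)h|^p\le\lambda|g|^p+(1-\lambda)|h|^p$ for $0\le\lambda\le1$, inequality (6) also shows that $\{\mathcal N\le1\}$ is convex. Thus $\mathcal N$ is a lattice seminorm.

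**Step 4: concavity.** There is nothing to prove if $q=\infty$, so let $q<\infty$. Let $(g_\varphi)$ and $(h_\varphi)$ be admissible for $g$ and $h$. Then the functions $f_\varphi=(g_\varphi^q+h_\varphi^q)^{1/q}$ form an admissible family for $(|g|^q+|h|^q)^{1/q}$.

Whenever $\|(b,c)\|_r\le1$, we have $f_\varphi^p\ge bg_\varphi^p+ch_\varphi^p$. Applying $\nu_\varphi$ and optimizing over $(b,c)$ gives

$$\nu_\varphi(f_\varphi^p)^\rho\ge\nu_\varphi(g_\varphi^p)^\rho+\nu_\varphi(h_\varphi^p)^\rho.$$

Summing over $\varphi$ and taking suprema, we obtain

$$\mathcal N\big((|g|^q+|h|^q)^{1/q}\big)^q\ge\mathcal N(g)^q+\mathcal N(h)^q. \tag{7}$$

**Step 5: conclusion.** Let $L$ be the completion of $H/\ker\mathcal N$, and let $Jx$ be the class of $x$. The quotient map is a lattice homomorphism on each $H_E=C(K_E)$, so it commutes with Krivine's calculus. By (6), (7), induction and density, $L$ is a $(p,q)$-lattice. Inequality (5) is condition (a). ∎

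## 4. The finite-dimensional spaces

Fix integers $d\ge1$, $m\ge2$ and $N\ge m^d$. Fix real numbers $0<\theta\le1$ and $1\le s<q<\infty$ with

$$\frac1s=\frac1q+\frac\theta2. \tag{8}$$

Put
$$D=d+1,\qquad\varepsilon=m^d/N,\qquad G=\{1/m,2/m,\dots,1\}^d.$$

From now on, $e_0,\dots,e_d$ is the standard basis of $\mathbb R^D$, and $|\cdot|_2$ is the Euclidean norm. For $z\in G$, let $u_z$ be the unit vector in the direction of $e_0+\sum_{a=1}^dz_ae_a$. Since $m\ge2$, these vectors span $\mathbb R^D$.

Let $\Omega$ be the set of injections $\omega:G\to\{1,\dots,N\}$, with the uniform probability. Let $\Delta$ be the simplex of probability vectors in $\mathbb R^N$. For $\lambda\in\Delta$, define the matrix

$$A_\lambda(\omega)=\sum_{z\in G}\lambda_{\omega(z)}\,u_zu_z^{\mathsf T}.$$

It is affine in $\lambda$, and $0\le A_\lambda(\omega)\le I$. Let $E$ be the space of functions $x:\Omega\to\mathbb R^D$, with

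$$\|x\|=\max_{\lambda\in\Delta}\Big(\mathbb E_\omega\,\big|A_\lambda(\omega)^{\theta/2}x(\omega)\big|_2^s\Big)^{1/s}. \tag{9}$$

This is a norm, because $A_\lambda(\omega)$ is invertible when $\lambda$ is uniform. The fibres over the points of $\Omega$ form a 1-unconditional decomposition of $E$ into $D$-dimensional subspaces.

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^D$, and let $c_q$ be the $L_q$-norm of a standard real Gaussian variable. Put

$$L_E=\ell_\infty\big(\Delta;L_s(\Omega;L_q(\gamma))\big),\qquad (Jx)(\lambda,\omega,\xi)=c_q^{-1}\big\langle x(\omega),A_\lambda(\omega)^{\theta/2}\xi\big\rangle.$$

Then $J:E\to L_E$ is an isometry. By Minkowski's inequality, $L_E$ is $s$-convex with constant 1.

**Lemma 2.** *If $f_1,\dots,f_n\in L_E$ are finite suprema of moduli of elements of $JE$, then*

$$\Big(\sum\|f_i\|^q\Big)^{1/q}\le D^{\theta/2}\Big\|\Big(\sum f_i^q\Big)^{1/q}\Big\|.$$

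*Proof.* Write $f_i=\bigvee_j|Jx_{ij}|$. For a positive semidefinite matrix $A$, put

$$\Phi_{i,\omega}(A)=c_q^{-1}\Big(\int\max_j\big|\langle x_{ij}(\omega),A^{\theta/2}\xi\rangle\big|^q\,d\gamma(\xi)\Big)^{1/q}.$$

We suppress $\omega$ from the notation. Then

$$\|f_i\|^s=\max_\lambda\mathbb E\,\Phi_i(A_\lambda)^s,\qquad \Big\|\Big(\sum f_i^q\Big)^{1/q}\Big\|^s=\max_\lambda\mathbb E\Big(\sum_i\Phi_i(A_\lambda)^q\Big)^{s/q}.$$

Clearly $\Phi_i(tA)=t^{\theta/2}\Phi_i(A)$ for $t\ge0$.

Each $\Phi_i$ is also monotone. If $0\le B\le A$, then $B^\theta\le A^\theta$ by the Löwner–Heinz inequality. So $A^{\theta/2}\xi$ has the law of $B^{\theta/2}\xi$ plus an independent centred Gaussian vector. Jensen's inequality then gives $\Phi_i(B)\le\Phi_i(A)$.

Normalize so that $\sum\|f_i\|^q=1$, and choose $\lambda^i$ attaining the norm of $f_i$. Put

$$\lambda=\sum_i\|f_i\|^q\lambda^i\in\Delta,\qquad B_i=\|f_i\|^qA_{\lambda^i},\qquad A=A_\lambda=\sum_iB_i.$$

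By (8), $s+sq\theta/2=q$. Therefore

$$\mathbb E\sum_i\Phi_i(B_i)^s=\sum_i\|f_i\|^{s+sq\theta/2}=1.$$

Fix $\omega$. Since $0\le B_i\le A$, each $B_i$ vanishes on $\ker A$. Taking inverses on the range of $A$, put $\tau_i=\operatorname{Tr}(A^{-1/2}B_iA^{-1/2})$. Then
$$B_i\le\tau_iA,\qquad\sum_i\tau_i=\operatorname{rank}A\le D.$$
Since $s\theta/2+s/q=1$, Hölder's inequality gives

$$\sum_i\Phi_i(B_i)^s\le\sum_i\tau_i^{s\theta/2}\Phi_i(A)^s\le D^{s\theta/2}\Big(\sum_i\Phi_i(A)^q\Big)^{s/q}.$$

Taking expectations proves the lemma. ∎

We next define test vectors $y$, $x_j$ and $w_{ja}$ in $E$, for $1\le j\le N$ and $1\le a\le d$. Put $y(\omega)=e_0$ for all $\omega$. If $\omega(z)=j$ for some $z\in G$, necessarily unique, put

$$x_j(\omega)=e_0,\qquad w_{ja}(\omega)=e_a-z_ae_0.$$

Otherwise put $x_j(\omega)=w_{ja}(\omega)=0$. The event $j\in\omega(G)$ has probability $\varepsilon$.

**Lemma 3.** *We have*

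$$\|x_j\|\ge D^{-1/2}\varepsilon^{1/s},\qquad\|y\|\le\varepsilon^{\theta/2},\qquad\|w_{ja}\|\le\sqrt2\,\varepsilon^{1/s+\theta/2}.$$

*Proof.* Let $\lambda$ be the point mass at $j$. If $\omega(z)=j$, then $A_\lambda(\omega)$ is the orthogonal projection onto $\mathbb Ru_z$, and $\langle u_z,e_0\rangle\ge D^{-1/2}$. This gives the first estimate.

For a unit vector $v$ and a positive semidefinite $A$, the spectral theorem and Jensen's inequality give $\langle A^\theta v,v\rangle\le\langle Av,v\rangle^\theta$. Since $s\theta/2\le1$, a second use of Jensen's inequality gives, for random $A$,

$$\mathbb E|A^{\theta/2}v|_2^s\le\big(\mathbb E\langle Av,v\rangle\big)^{s\theta/2}. \tag{10}$$

Fix any $\lambda\in\Delta$. Each $\lambda_{\omega(z)}$ has mean $1/N$, so $\mathbb E\langle A_\lambda e_0,e_0\rangle\le\varepsilon$. By (10), this gives the second estimate.

For the third, condition on the event $\omega(z)=j$. The vector $e_a-z_ae_0$ has length at most $\sqrt2$ and is orthogonal to $u_z$. Let $v$ be its normalization. For $z'\ne z$, the value $\omega(z')$ is conditionally uniform on $\{1,\dots,N\}\setminus\{j\}$. Hence

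$$\mathbb E\big[\langle A_\lambda v,v\rangle\mid\omega(z)=j\big]\le\frac{m^d-1}{N-1}\le\varepsilon.$$

Apply (10) conditionally, and sum over the $m^d$ disjoint events $\omega(z)=j$, each of probability $1/N$. This gives $\mathbb E|A_\lambda^{\theta/2}w_{ja}|_2^s\le2^{s/2}\varepsilon^{1+s\theta/2}$. ∎

## 5. The obstruction to embedding

The vectors $w_{ja}$ are much smaller than $x_j$. We use this to produce many large disjoint pieces in any lattice containing $E$. These pieces need not lie in $E$, so relative concavity does not control them, but concavity of the whole lattice does.

**Proposition 4.** *Let $M$ be a $Q$-concave Banach lattice, $2\le Q<\infty$. There is a constant $C_M$, depending only on $M$ and $Q$, with the following property. If a linear map $T:E\to M$ satisfies $\|x\|\le\|Tx\|\le K\|x\|$, then*

$$1\le C_MK\sqrt D\,\big(md\,\varepsilon^{\theta/2}+N^{-1/Q}\varepsilon^{-1/q}\big). \tag{11}$$

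*If $s=1$, then also*

$$1\le C_MK\sqrt D\,\big(md\,\varepsilon^{\theta/2}+m^{-d/Q}\big). \tag{12}$$

*Proof.* Let $\mu$ be the $Q$-concavity constant of $M$, and let $\beta$ be as in (2). For $x\in E$ put

$$\sigma(x)=\Big(\sum_{\omega\in\Omega}|T(1_{\{\omega\}}x)|^2\Big)^{1/2}\in M.$$

The fibre decomposition of $E$ is 1-unconditional, so (2) gives

$$\beta^{-1}\|x\|\le\|\sigma(x)\|\le\sqrt2K\|x\|. \tag{13}$$

Put $f_{\omega,a}=T(1_{\{\omega\}}e_a)$ for $0\le a\le d$. For $z\in G$ define

$$h_{\omega,z}=\Big(|f_{\omega,0}|-2m\sum_{a=1}^d|f_{\omega,a}-z_af_{\omega,0}|\Big)_+.$$

Consider the same expression with scalars $\xi_0,\dots,\xi_d$ in place of the $f_{\omega,a}$. It is at most $|\xi_0|$. It can be positive only if $\xi_0\ne0$ and $|\xi_a/\xi_0-z_a|<1/(2m)$ for all $a\ge1$. At most one $z\in G$ satisfies this. By Krivine's calculus,

$$\Big(\sum_{z\in G}h_{\omega,z}^t\Big)^{1/t}\le|f_{\omega,0}|\qquad(1\le t<\infty). \tag{14}$$

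For $1\le j\le N$ put

$$g_j=\Big(\sum_{(\omega,z):\ \omega(z)=j}h_{\omega,z}^2\Big)^{1/2}.$$

If $\omega(z)=j$, the definition of $h_{\omega,z}$ gives

$$|T(1_{\{\omega\}}x_j)|\le h_{\omega,z}+2m\sum_{a=1}^d|T(1_{\{\omega\}}w_{ja})|.$$

The triangle inequality in $\ell_2$ therefore gives $\sigma(x_j)\le g_j+2m\sum_a\sigma(w_{ja})$. By (13) and Lemma 3,

$$\beta^{-1}D^{-1/2}\varepsilon^{1/s}\le\min_j\|g_j\|+4Kmd\,\varepsilon^{1/s+\theta/2}. \tag{15}$$

Each pair $(\omega,z)$ occurs in exactly one $g_j$. Using $Q\ge2$ and (14), we get

$$\Big(\sum_jg_j^Q\Big)^{1/Q}\le\Big(\sum_jg_j^2\Big)^{1/2}=\Big(\sum_{\omega,z}h_{\omega,z}^2\Big)^{1/2}\le\sigma(y).$$

By $Q$-concavity, (13) and Lemma 3,

$$\min_j\|g_j\|\le\mu N^{-1/Q}\|\sigma(y)\|\le\sqrt2\,\mu KN^{-1/Q}\varepsilon^{\theta/2}.$$

Insert this into (15) and divide by $\varepsilon^{1/s}$. Since $\theta/2-1/s=-1/q$, this proves (11) with $C_M=4\beta\mu$.

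Now suppose $s=1$. Since $A_\lambda\le I$, we have $\|f_{\omega,0}\|\le K/|\Omega|$. Hölder's inequality, $Q$-concavity and (14) give

$$\sum_j\|g_j\|\le\sum_\omega\sum_z\|h_{\omega,z}\|\le\sum_\omega\mu\,m^{d(1-1/Q)}\|f_{\omega,0}\|\le\mu Km^{d(1-1/Q)}.$$

Dividing by $N$ gives $\min_j\|g_j\|\le\mu K\varepsilon m^{-d/Q}$. Inserting this into (15) proves (12). ∎

## 6. Proofs of Theorems B and C

**Lemma 5.** *Suppose $X$ is reflexive and 2-concave in $L$ with constant $\kappa$. Then $X$ has cotype 2 and $\mathrm{GL}(X)\le\kappa$. If $X$ is also $p_1$-convex in $L$, where $1\le p_1\le2$, then $X$ has type $p_1$.*

*Proof.* Cotype 2 follows from the left inequality in (2).

For type, apply relative 2-concavity to the family of all signed sums:

$$\Big(\mathbb E\Big\|\sum\pm x_i\Big\|^2\Big)^{1/2}\le\kappa\Big\|\Big(\sum|x_i|^2\Big)^{1/2}\Big\|\le\kappa\Big\|\Big(\sum|x_i|^{p_1}\Big)^{1/p_1}\Big\|.$$

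Relative $p_1$-convexity now gives type $p_1$.

Finally, [CN, Theorem 0.3 and the proof of Theorem 2.7] gives $\pi_2(T)\le\kappa\pi_1(T^*)$ for every finite rank operator $T$ into $X$. By Pietsch's factorization theorem,

$$\gamma_1(T^*)\le\gamma_\infty(T)\le\pi_2(T)\le\kappa\pi_1(T^*).$$

Thus $\mathrm{GL}(X^*)\le\kappa$, and $\mathrm{GL}(X)=\mathrm{GL}(X^*)$ by trace duality [CN, Section 0]. ∎

### Proof of Theorem B

Increasing $p$ and decreasing $\eta$ only strengthen the statement. We may therefore assume that $p>1$ and

$$(1+\eta)2^{1/t}<2,\qquad\text{where } t=\min\Big(p,\frac q{q-1}\Big)\in(1,2].$$

For a large integer $k$, let $E_k\subset L_k$ be the space and lattice of Section 4 with parameters

$$d=k^2,\qquad\theta=\frac4k,\qquad m=k^4,\qquad N=m^{d+k},\qquad\frac1{s_k}=\frac1q+\frac2k.$$

Then $\varepsilon=m^{-k}$ and $\varepsilon^{\theta/2}=m^{-2}$. As $k\to\infty$,

$$s_k\uparrow q,\qquad D^{\theta/2}=(k^2+1)^{2/k}\to1.$$

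Choose $k_0\ge4$ so that $s_k\ge p$ and $D^{\theta/2}\le1+\eta$ for all $k\ge k_0$. Put

$$X=\Big(\bigoplus_{k\ge k_0}E_k\Big)_{\ell_q}\ \subset\ L=\Big(\bigoplus_{k\ge k_0}L_k\Big)_{\ell_q}.$$

The lattice $L$ is $p$-convex with constant 1.

**(i)** The displayed inequality follows by summing the $q$-th powers of the inequalities in Lemma 2 over $k$.

Given $p_1<q$, some tail of the sum defining $L$ is $p_1$-convex. The remaining part of $X$ is finite-dimensional, so its unit ball is order bounded, and it is $p_1$-convex in $L$ as well. Hence $X$ is $p_1$-convex in $L$.

**(ii)** Since $q\le t/(t-1)$, Clarkson's scalar inequality gives

$$\Big(\frac{|a+b|^q+|a-b|^q}2\Big)^{1/q}\le(|a|^t+|b|^t)^{1/t}.$$

For unit vectors $x,x'\in X$, part (i) and the $t$-convexity of $L$ therefore give

$$\min_\pm\|x\pm x'\|\le(1+\eta)\big\|(|x|^t+|x'|^t)^{1/t}\big\|\le(1+\eta)2^{1/t}<2.$$

So $X$ is uniformly non-square, and hence superreflexive by James's theorem [J]. In particular, $X$ does not contain the spaces $\ell_1^n$ uniformly, so it is $K$-convex by Pisier's theorem [P].

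**(iii)** Let $M$ be a lattice of finite cotype, and choose $2\le Q<\infty$ so that $M$ is $Q$-concave. We have $md\,\varepsilon^{\theta/2}=k^{-2}$. For all large $k$ we also have

$$N^{-1/Q}\varepsilon^{-1/q}=m^{k/q-(k^2+k)/Q}\le k^{-2}.$$

By (11), the distortion $K$ of any embedding of $E_k$ into $M$ then satisfies

$$K\ge\frac{k^2}{2C_M\sqrt{k^2+1}}.$$

The right side tends to infinity, so $X$ does not embed into $M$.

**(iv)** This follows from (i), (ii) and Lemma 5. ∎

### Proof of Theorem C

For $m\ge2$, let $F_m$ be the space of Section 4 with

$$d=1,\qquad\theta=1,\qquad q=2,\qquad s=1,\qquad N=m^5.$$

Put $Z=(\bigoplus_mF_m)_{\ell_2}$. This space is reflexive, and the fibres of the $F_m$ form a 1-unconditional decomposition of $Z$ into two-dimensional subspaces.

By Lemma 2, $Z$ is 2-concave with constant $\sqrt2$ in $(\bigoplus_mL_{F_m})_{\ell_2}$. By Lemma 5, it has cotype 2 and $\mathrm{GL}(Z)\le\sqrt2$.

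Here $\varepsilon=m^{-4}$. By (12), an embedding of $F_m$ with distortion $K$ into a $Q$-concave lattice $M$ satisfies

$$1\le\sqrt2\,C_MK\big(m^{-1}+m^{-1/Q}\big).$$

Hence $K\to\infty$ as $m\to\infty$, and $Z$ embeds into no lattice of finite cotype. ∎

## References

[CN] P. G. Casazza and N. J. Nielsen, *Embeddings of Banach spaces into Banach lattices and the Gordon–Lewis property*, arXiv:math/9812160; Positivity 5 (2001). Numbering follows the arXiv version.

[DLOT] H. G. Dales, N. J. Laustsen, T. Oikhberg and V. G. Troitsky, *Multi-norms and Banach lattices*, Dissertationes Math. 524 (2017).

[DP] H. G. Dales and M. E. Polyakov, *Multi-normed spaces*, Dissertationes Math. 488 (2012).

[GLTT] E. García-Sánchez, D. H. Leung, M. A. Taylor and P. Tradacete, *Banach lattices with upper $p$-estimates: renorming and factorization*, arXiv:2601.11056.

[J] R. C. James, *Uniformly non-square Banach spaces*, Ann. of Math. 80 (1964).

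[JLS] W. B. Johnson, J. Lindenstrauss and G. Schechtman, *On the relation between several notions of unconditional structure*, Israel J. Math. 37 (1980).

[LP] J. Lindenstrauss and A. Pełczyński, *Absolutely summing operators in $\mathcal L_p$-spaces and their applications*, Studia Math. 29 (1968).

[LT] J. Lindenstrauss and L. Tzafriri, *Classical Banach Spaces II*, Springer, 1979.

[M] J. L. Marcolino Nhani, *La structure des sous-espaces de treillis*, Dissertationes Math. 397 (2001).

[O] T. Oikhberg, *Injectivity and projectivity in $p$-multinormed spaces*, arXiv:1707.07640.

[P] G. Pisier, *Holomorphic semi-groups and the geometry of Banach spaces*, Ann. of Math. 115 (1982).

[R] S. Reisner, *Operators which factor through convex Banach lattices*, Canad. J. Math. 32 (1980).

[RT] Y. Raynaud and P. Tradacete, *Interpolation of Banach lattices and factorization of $p$-convex and $q$-concave operators*, Integral Equations Operator Theory 66 (2010).
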